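# Odd Theta Constants and Moduli of Abelian Surfaces

Claude

*Autonomous unpublished manuscript*

## §0. Introduction.

Gross and Popescu [GP2] gave birational models for moduli spaces of $(1,2d)$-polarized complex abelian surfaces with $2d=12,14,16,18,20$. This paper derives these models from one short argument, and corrects the first of them.

Let $\mathcal A^{lev}_{2d}$ be the moduli space with canonical level structure, and let $K=\langle\sigma,\tau\rangle\cong\mathbf Z_{2d}^2$ be the standard symplectic group of such a structure. For $H\subseteq K$, let $\mathcal A^H_{2d}$ be the quotient of $\mathcal A^{lev}_{2d}$ by the subgroup of $SL_2(\mathbf Z_{2d})$ that fixes $H$ pointwise.

**Theorem 0.1.** *Let $H=\langle\sigma^2,\tau\rangle,\ 2K,\ 2K,\ 4K$ for $2d=14,16,18,20$ respectively.*

a) *The quotient of $\mathcal A^{lev}_{12}$ by the involution that multiplies level structures by $5$ is birational to a rational singular complete intersection of two quadrics in $\mathbf P^5$. The space $\mathcal A_{12}^{lev}$ itself is unirational but not rational.*

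b) *$\mathcal A^H_{14}$ is birational to the intersection in $\mathbf P^5$ of the Plücker quadric with the secant variety of the Veronese surface. It is birational to a conic bundle with a rational 2-section, and is unirational but not rational.*

c) *$\mathcal A^H_{16}$ is birational to $\mathbf P^1\times\mathbf P^1\times\mathbf P^1$.*

d) *$\mathcal A^H_{18}$ is birational to a rational singular complete intersection of two quadrics in $\mathbf P^5$.*

e) *$\mathcal A^H_{20}$ is birational to $\operatorname{Sym}^3\mathbf P^1=\mathbf P^3$.*

Parts b)–e) contain the corresponding parts of [GP2, Theorem 0.1], with the same groups $H$. Part a) is different. It is asserted in [GP2] that $\mathcal A^{lev}_{12}$ itself is birational to the intersection of quadrics, and **that assertion is false**. Remark 2.2 locates the error, and §7 proves that $\mathcal A^{lev}_{12}$ is irrational. No other section depends on §7.

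The proof in [GP2] starts from a Torelli theorem for odd two-torsion points, obtained in [GP1] by determining the ideal of the general surface. It uses computer calculations in finite characteristic for $2d=16$ and $18$. For $2d=20$ it uses the reflexive sheaves and non-minimal abelian surfaces in $\mathbf P^4$ of [ADHPR]. The irrationality in b) is only indicated there, in a remark.

None of this machinery is needed. The Torelli theorem follows from a tangent space computation at one point. Each moduli space is then the quotient of a threefold $Z$ by a finite group $G$. We write down an invariant map on $Z$ and read off from a few $4\times4$ Pfaffians that its general fibre has at most $|G|$ points. All calculations are done by hand.

The use of odd two-torsion points, the Pfaffians, and the idea of degenerating them come from [GP1]. For $2d\le18$ the invariant maps are those of [GP2], up to coordinates. So are the equations of their images, the fibre count for $2d=14$, and equations (4.1) and (4.2). The map for $2d=20$ was suggested by the six odd points of a Horrocks–Mumford surface on a line [BHM]. Bolognesi and Massarenti studied $Z$ as a moduli space and proved it unirational for $2d=12$ [BM1]. They also found the sextic of §3 as the discriminant of a related conic bundle [BM2]. In §7 we use automorphisms of an intermediate Jacobian in the manner of Beauville [Be2].

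## §1. Preliminaries.

Fix $d\ge6$ and write $\mathrm i=\sqrt{-1}$. On $\mathbf P^{2d-1}$, with coordinates $x_k$ for $k\in\mathbf Z_{2d}$, put
$$\sigma(x_k)=x_{k-1},\qquad \tau(x_k)=e^{-\pi \mathrm ik/d}x_k,\qquad \iota(x_k)=x_{-k}.$$
We regard $K$ as a subgroup of $PGL_{2d}$, with normalizer $N$, and set $K_2=\langle\sigma^d,\tau^d\rangle$. The subspace $\mathbf P_-=\{y_{-k}=-y_k\}$ has coordinates $y_1,\dots,y_{d-1}$.

For $\Omega$ in the Siegel half-space of degree two, write $\Omega[v]=v^t\Omega v$ and
$$\theta_k(z)=\sum_{v\in\mathbf Z\times(k+2d\mathbf Z)}e^{\pi \mathrm i\Omega[v]+2\pi \mathrm i\,v\cdot z},\qquad A=\mathbf C^2/\big(\mathbf Z^2+\Omega(\mathbf Z\times2d\mathbf Z)\big).$$
We use the following standard facts; see [LB, Chapters 6, 8, 10] or the summary in [GP1, §1].

- For general $\Omega$, the $\theta_k$ embed $A$ as a surface on which $K$ acts by translations. These embedded surfaces correspond bijectively to the general points of $\mathcal A^{lev}_{2d}$.
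- The group $N$ permutes these surfaces, and $N/K=SL_2(\mathbf Z_{2d})$ acts by changing the level structure. Only $\pm1$ acts trivially.

Since $\theta_k(-z)=\theta_{-k}(z)$, the set $A\cap\mathbf P_-$ consists of two-torsion points. The half-period $\frac12\big(\Omega(\alpha_1,2d\alpha_2)+(\beta_1,\beta_2)\big)$ lies in $\mathbf P_-$ exactly when $\alpha_1\beta_1$ is odd. Thus $A\cap \mathbf P_-$ has four points, and it is the $K_2$-orbit of
$$y_k(\Omega)=\sum_{m\in\frac12+\mathbf Z,\ \ n\in k+2d\mathbf Z}(-1)^{m-\frac12}\,e^{\pi \mathrm i\Omega[m,n]}.$$
Let $Z\subseteq\mathbf P_-$ be the Zariski closure of the set of points $y(\Omega)$. It is irreducible. It is also $K_2$-stable, since $\Omega_{22}\mapsto\Omega_{22}+1$ induces $\tau^d$ and the substitution $n\mapsto n+2dm$ induces $\sigma^d$.

All our genericity conditions will be checked on a single arc.

**Lemma 1.1.** *$Z$ contains an arc with $y_k=t^{(k-1)(k-2)}(1+O(t))$ for $0<k<d$. In particular it contains $y^\circ=(1:1:0:\dots:0)$.*

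*Proof.* For $0<t<1$, choose $\Omega$ with $e^{\pi \mathrm i\Omega[m,n]}=t^{(n-3m)^2+d^2m^2}$. The exponents differ by integers. In $y_k$ the smallest occurs only at $(m,n)=(\frac12,k)$, and equals $(k-1)(k-2)+\frac14(d^2+1)$. ∎

For either sign, and for $i,j$ both in $\mathbf Z$ or both in $\frac12+\mathbf Z$, put
$$M^\pm(x,y)_{ij}=x_{i+j}y_{i-j}\pm x_{i+j+d}\,y_{i-j+d}.$$
These four matrices are skew-symmetric when $y\in\mathbf P_-$.

**Lemma 1.2.** *They have rank at most two for $x,y\in A$. Hence so do the matrices $M^\pm(y,y)$ for $y\in Z$.*

*Proof.* Take $x=\theta(z)$ and $y=\theta(z')$, multiply the series, and write the two summation vectors as $p+q$ and $p-q$. Then $p_2\in i+d\mathbf Z$ and $q_2\in j+d\mathbf Z$ are arbitrary, while $p_1,q_1$ lie both in $\mathbf Z$ or both in $\frac12+\mathbf Z$. The summand is $F_i(p,z+z')F_j(q,z-z')$, where
$$F_i(p,z)=(\pm1)^{(p_2-i)/d}e^{2\pi \mathrm i(\Omega[p]+p\cdot z)}.$$
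Each of the two possibilities for $p_1,q_1$ therefore contributes a matrix of rank at most one. ∎

The next statement is part of [GP1, Theorem 6.2].

**Proposition 1.3.** *The map $A\mapsto A\cap\mathbf P_-$ is birational from $\mathcal A^{lev}_{2d}$ to $Z/K_2$. In particular $\dim Z=3$.*

*Proof.* For $y\in Z$, let $X_y$ be the scheme defined by the $4\times4$ Pfaffians of the matrices $M^\pm(x,y)$. It contains $y$ and every $A$ through $y$. If its tangent space at $y$ has dimension at most two, there is at most one such $A$. By semicontinuity it suffices to check this dimension at $y^\circ$.

Let $y=y^\circ$ and $0<i-j<d$. The first term of $M^\pm_{ij}$ is $x_{i+j}$ if $i-j\le2$, and is zero otherwise. The second term is zero if $i-j\le d-3$. For $3\le k\le d$, put $a=\lfloor k/2\rfloor+1$ and $b=\lceil k/2\rceil-1$, and consider the Pfaffian
$$M_{0,-1}M_{a,b}-M_{b,-1}M_{a,0}+M_{b,0}M_{a,-1}.$$
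The left factor of each product has no second term, because $b+1\le d-3$. So only first terms survive when we average over the sign $\pm$. The average is $x_{-1}x_3-x_0x_2$ for $k=3$, and $x_{-1}x_k$ for $k\ge4$. Translating the four indices by $\frac12\mathbf Z$, we find that on $X_{y^\circ}$
$$x_jx_{j+m}=0\quad(5\le m\le d+1),\qquad x_jx_{j+4}=x_{j+1}x_{j+3}$$
for all $j$.

Near $y^\circ$ the coordinates $x_{\pm1},x_{\pm2}$ are units. The monomials give $x_k=0$ for $4\le|k|\le d$. The binomials with $j=0,-4,-1,-2$ then give
$$x_3=x_{-3}=x_0=0,\qquad x_{-2}x_2=x_{-1}x_1.$$
These equations define a smooth surface. ∎

**Corollary 1.4.** *Let $G\subset N$ contain $K_2$ and commute with $\iota$, and suppose that its image $S\subset SL_2(\mathbf Z_{2d})$ does not contain $-1$. Let $\Phi$ be a $G$-invariant rational map from $Z$ to an irreducible threefold $Y$. If $\Phi$ is at most $4|S|$-to-one on a dense open set, then $\mathcal A^{lev}_{2d}/S$ is birational to $Y$.*

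*Proof.* The group $G$ preserves $\mathbf P_-$, and hence $Z$. By Proposition 1.3, $Z/G$ is birational to $\mathcal A^{lev}_{2d}/S$, and $Z\to Z/G$ has degree $4|S|$. So the induced map $Z/G\dashrightarrow Y$ has degree one. ∎

**Separating the odd part.** Suppose $2d=ne$, with $n$ odd and $e=2$ or $4$. Using $\mathbf Z_{2d}=\mathbf Z_n\times\mathbf Z_e$, regard $y$ as a list of functions $y^{(s)}$ on $\mathbf Z_n$, indexed by $s\in\mathbf Z_e$. The Gauss and Fourier transformations
$$\alpha:y^{(s)}\mapsto e^{\pi \mathrm is^2/e}y^{(s)},\qquad \varphi:y^{(s)}\mapsto\sum_{s'}e^{2\pi \mathrm iss'/e}y^{(s')}$$
lie in $N$ and commute with $\iota$. They fix the $n$-torsion of $K$, and on the $e$-torsion they induce the usual two generators of $SL_2(\mathbf Z_e)$. The first also fixes $\tau$.

When $e=2$, the functions $a=y^{(0)}$ and $b=y^{(1)}$ lie in the space $U$ of odd functions on $\mathbf Z_d$. The transformations $\sigma^d,\tau^d,\alpha,\varphi$ send $(a,b)$ to
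$$(b,a),\qquad(a,-b),\qquad(a,\mathrm ib),\qquad(a+b,a-b).$$
Define a linear map $\mu$ from $S^2U$ to skew matrices with indices $0\le i,j\le\frac{d-1}2$ by
$$\mu(fg)_{ij}=f_{i+j}g_{i-j}+g_{i+j}f_{i-j}.$$
Apply Lemma 1.2 with indices in $2\mathbf Z$, and with indices in $\frac d2+2\mathbf Z$. It shows that on $Z$ the matrices
$$\mu(a^2+b^2),\quad\mu(a^2-b^2),\quad\mu(ab),\quad(a_{i+j}b_{i-j}-b_{i+j}a_{i-j})\tag{1.1}$$
have rank at most two.

## §2. Moduli of surfaces of type (1,12).

The Pfaffian of $M^+(y,y)$ on the indices $0,1,2,3$ gives
$$y_1y_5(y_1^2+y_5^2)-y_2y_4(y_2^2+y_4^2)+y_3^3(y_1+y_5)=0.$$
Put $s=y_1+y_5$ and $w=2y_3$. Let $u_1,u_2,u_3$ be suitable constant multiples of $y_1-y_5$, $y_2+y_4$, $y_2-y_4$. The equation becomes
$$s^4+sw^3+u_1^4+u_2^4+u_3^4=0.\tag{2.1}$$
This quartic is smooth, so it equals $Z$.

The group $K_2$ changes the signs of an even number of the $u_j$. The transformation $\epsilon:x_k\mapsto x_{5k}$ lies in $N$ and induces multiplication by $5$ on $K$. It fixes $s,w$ and changes the signs of all three $u_j$.

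**Theorem 2.1.** *$\mathcal A^{lev}_{12}/\langle5\rangle$ is birational to the rational singular threefold*
$$z_0z_2=z_1^2,\qquad z_0^2+z_1z_2+z_3^2+z_4^2+z_5^2=0.$$

*Proof.* The group $\langle K_2,\epsilon\rangle$ consists of all eight sign changes of the $u_j$. The quotient map for this group is $(s^2:sw:w^2:u_1^2:u_2^2:u_3^2)$. It maps $\mathbf P^4$ onto the first quadric, and the second quadric pulls back to (2.1). Now apply Proposition 1.3.

The threefold is singular along $z_0=z_1=z_2=0$. On $z_0=1$ it is given by $(z_4+\mathrm iz_5)(z_4-\mathrm iz_5)=-1-z_1^3-z_3^2$, so it is rational. ∎

**Remark 2.2.** The proof of [GP2, Theorem 2.2] uses six quadrics spanning the same space as ours, and takes them to generate the $K_2$-invariants of even degree. They do not. The quartic $(y_1^2-y_5^2)(y_2^2-y_4^2)$ is $K_2$-invariant and is negated by $\epsilon$, whereas $\epsilon$ fixes all six quadrics. So $Z/K_2$ is a double cover of the intersection of quadrics.

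## §3. Moduli of surfaces of type (1,14).

Use the values at $1,2,4\in\mathbf Z_7$ as coordinates on $U$, and renumber them $1,2,3$. Identify $fg\in S^2U$ with the symmetric matrix $B=(z_{rs})=(f_rg_s+f_sg_r)$. Then
$$(\mu_{10},\mu_{20},\mu_{30},\mu_{21},\mu_{31},\mu_{32})=(z_{11},z_{22},z_{33},-z_{31},z_{23},-z_{12}).$$
So $\mu$ is an isomorphism, and it identifies the Plücker quadric with the zero set of
$$q=z_{11}z_{12}+z_{22}z_{23}+z_{33}z_{31}.$$
The secant variety of the Veronese surface is $\{\det B=0\}$, the set of products $fg$. Let $Y=\{q=\det B=0\}$.

We use Beauville's theorem [Be1, Théorème 4.9]; see also [Pr, Theorem 9.1]. A smooth conic bundle over $\mathbf P^2$ is irrational if its discriminant is a smooth curve of degree at least six and the associated double cover of that curve is connected.

**Lemma 3.1.** *$Y$ is irreducible and birational to a conic bundle over $\mathbf P^2$ with a rational 2-section. It is unirational but not rational.*

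*Proof.* For $\xi\in\mathbf P^2$, let $L_\xi$ be the three-dimensional space $\{B:B\xi=0\}$. The conics $q|_{L_\xi}=0$ form a bundle $\widetilde Y\to\mathbf P^2$. Its discriminant is a sextic, because the vector bundle $L$ has determinant $\mathcal O(-3)$.

The space $L_\xi$ has the same radical as its $q$-orthogonal $L_\xi^\perp$. The latter is identified with the span of the three entries of $B\xi$, equipped with the form dual to $q$. This form pairs $z_{11}$ with $z_{12}$, and so on cyclically. Its Gram matrix on the three entries is
$$\begin{pmatrix}2\xi_1\xi_2&\xi_1^2&\xi_3^2\\ \xi_1^2&2\xi_2\xi_3&\xi_2^2\\ \xi_3^2&\xi_2^2&2\xi_3\xi_1\end{pmatrix}.$$
Hence the discriminant is the curve
$$\Delta:\quad \xi_1\xi_2^5+\xi_2\xi_3^5+\xi_3\xi_1^5=5(\xi_1\xi_2\xi_3)^2.$$
At a singular point of $\Delta$, the derivatives $\xi_r\partial_r$ would force each monomial on the left to equal $\frac53(\xi_1\xi_2\xi_3)^2$. Their product is $(\xi_1\xi_2\xi_3)^6$, so all three would vanish. This leaves only the coordinate points, where $\Delta$ is smooth. Thus $\Delta$ is smooth, and $\widetilde Y$ is smooth and irreducible. The projection $\widetilde Y\to Y$ is onto, and is one-to-one outside the curve of rank one matrices. So it is birational.

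Over the field $\mathbf C(\Delta)$, let $R$ be the common radical of $L$ and $L^\perp$. The double cover of $\Delta$ is obtained by adjoining a square root of $\operatorname{disc}(L/R)$. The constant form $q$ is the orthogonal sum of $L/R$, $L^\perp/R$ and a hyperbolic plane. So we may use $\operatorname{disc}(L^\perp/R)$ instead, which is represented by the principal minor $\xi_1(4\xi_2^2\xi_3-\xi_1^3)$.

A square root of this minor would be a regular section of $\mathcal O_\Delta(2)$, hence a quadratic form. Since $\deg\Delta>4$, the minor would then be the square of a polynomial, which it is not. The cover is therefore connected, and $Y$ is irrational.

Finally, the hyperplane $z_{11}=0$ cuts out a 2-section. It consists of the products $fg$ with
$$f_1=0,\qquad f_2g_2(f_2g_3+f_3g_2)+f_3^2g_1g_3=0.$$
The second equation is irreducible and linear in $g_1$, so this surface is rational. After base change to it the conic bundle has a section, and so becomes rational. ∎

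**Theorem 3.2.** *$\mathcal A^H_{14}$ is birational to $Y$.*

*Proof.* Here $G=\langle K_2,\alpha\rangle$ and $|S|=2$. The map $\Phi(y)=[ab]$ is $G$-invariant. By (1.1) it takes values in $Y$, and $q(a^2)+q(b^2)=0$ on $Z$. On the arc we have $a=(-y_6,y_2,y_4)$, so $q(a^2)\sim4t^6$ is not zero.

A point with the same image as $(a,b)$ has the form $(a,\lambda b)$ or $(\lambda b,a)$. For general $(a,b)$ the relation forces $\lambda^4=1$. The fibre thus has at most eight points, and Corollary 1.4 applies. ∎

## §4. Moduli of surfaces of type (1,16).

Put $s_k=y_k+y_{8-k}$ and $r_k=y_k-y_{8-k}$. The four joint eigenspaces of $\sigma^8,\tau^8$ in $\mathbf P_-$ have coordinates $(s_1,s_3)$, $(r_1,r_3)$, $(s_2,s_4)$ and $r_2$.

**Theorem 4.1.** *The map $\Phi(y)=\big((s_1:s_3),(r_1:r_3),(s_2:s_4)\big)$ induces a birational map from $\mathcal A^H_{16}$ to $(\mathbf P^1)^3$.*

*Proof.* The group $S$ consists of the matrices $1+8X$ with $\operatorname{tr}X$ even, so $|S|=8$. It is generated by two elementary matrices and the scalar $9$. These lift to $1+\mathrm i\sigma^8$, $1+\mathrm i\tau^8$ and $x_k\mapsto x_{9k}$. The lifts commute with $\iota$ and act by a scalar on each joint eigenspace. So $\Phi$ is invariant under the group $G$ that they generate with $K_2$.

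For $0\le j<i\le4$ we have $2M^+(y,y)_{ij}=s_{i+j}s_{i-j}+r_{i+j}r_{i-j}$. The Pfaffian on the indices $0,1,3,4$ gives
$$(s_1^4-s_3^4)-(r_1^4-r_3^4)=-s_2s_4^3.\tag{4.1}$$
The sum and difference of the Pfaffians on $0,1,2,3$ and on $1,2,3,4$ give
$$s_1s_3(s_1^2+s_3^2)-r_1r_3(r_1^2-r_3^2)=s_2^3s_4,\tag{4.2}$$
$$s_1s_3(r_1^2+r_3^2)-r_1r_3(s_1^2-s_3^2)=r_2^2s_2s_4.\tag{4.3}$$

Let $y$ be general, and normalize another point of its fibre to have the same $(s_2,s_4)$. Its first two blocks are then $\lambda(s_1,s_3)$ and $\nu(r_1,r_3)$. Equations (4.1) and (4.2) form a linear system for $\lambda^4,\nu^4$. By (4.3) its determinant is
$$(s_1^2+s_3^2)(r_1^2-r_3^2)\,r_2^2s_2s_4,$$
which is $\sim2t^6$ on the arc. Hence $\lambda^4=\nu^4=1$. Equation (4.3) then determines the remaining coordinate up to sign. The fibre has at most $4\cdot4\cdot2=4|S|$ points, and Corollary 1.4 applies. ∎

## §5. Moduli of surfaces of type (1,18).

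Here $\dim U=4$, $G=\langle K_2,\alpha,\varphi\rangle$ and $S=SL_2(\mathbf Z_2)$. The plane $\Phi(y)=\langle a,b\rangle\subset U$ is $G$-invariant. Its Plücker coordinates $p_{rs}=a_rb_s-a_sb_r$ satisfy
$$p_{12}p_{34}-p_{13}p_{24}+p_{14}p_{23}=0,\qquad p_{14}p_{34}-p_{12}p_{13}+p_{24}p_{23}=0.$$
The first equation is the Plücker relation. The second is the Pfaffian of the last matrix in (1.1) on the indices $1,2,3,4$. Let $Y\subset\mathbf P^5$ be their zero set.

**Lemma 5.1.** *$Y$ is an irreducible, rational, singular threefold.*

*Proof.* Both equations are linear in $(p_{13},p_{23},p_{34})$. They are independent unless $(p_{12},p_{14},p_{24})$ is a multiple of $(1,\omega,\omega^2)$ with $\omega^3=1$. The excluded part of $Y$ has dimension two, so it contains no component. The rest is birational to $\mathbf P^2\times\mathbf P^1$. At the point with $p_{12}=p_{14}=p_{24}=1$ and the other coordinates zero, the two equations have the same differential. ∎

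**Lemma 5.2.** *For general $y\in Z$, the only elements of $S^2\langle a,b\rangle$ whose image under $\mu$ has rank at most two are the multiples of $a^2+b^2$, $a^2-b^2$ and $ab$.*

*Proof.* Let $\omega_1,\omega_2,\omega_3\in\bigwedge^2\mathbf C^5$ be the images of these three elements. By (1.1), $\omega_j\wedge\omega_j=0$. At $y^\circ$ they are nonzero multiples of
$$e_0\wedge(e_2+e_1),\qquad e_0\wedge(e_2-e_1),\qquad e_3\wedge e_4.$$
So at $y^\circ$, and hence at a general point, there is a vector $v$ with $v\wedge\omega_1=0$ and $v\wedge\omega_2\wedge\omega_3\ne0$.

Suppose $\omega=\sum t_j\omega_j$ has rank at most two. Then $v\wedge\omega\wedge\omega=0$ gives $t_2t_3=0$. Up to scalars, $\alpha$ exchanges $\omega_1,\omega_2$ and $\varphi$ exchanges $\omega_2,\omega_3$. Hence also $t_1t_2=t_1t_3=0$ for general $y$. ∎

**Theorem 5.3.** *$\mathcal A^H_{18}$ is birational to $Y$.*

*Proof.* Let $(a',b')\in Z$ span the same plane as a general $(a,b)$. By Lemma 5.2, $a'b'$ and $a'^2\pm b'^2$ are proportional to $ab$ and $a^2\pm b^2$ in some order. There are three choices for $[a'b']$ and two ways to order its factors. The relative scale of $a'$ and $b'$ then has four possible values: two choices for $[a'^2+b'^2]$, and a sign. This gives at most $24=4|S|$ points, and Corollary 1.4 applies. ∎

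## §6. Moduli of surfaces of type (1,20).

Now $G=\langle K_2,\alpha,\varphi\rangle$ and $S=SL_2(\mathbf Z_4)$, which has order $48$. Put
$$u=y^{(0)}+y^{(2)},\quad v=y^{(0)}-y^{(2)},\quad w=y^{(1)}+y^{(3)},\quad a=y^{(1)}-y^{(3)}.$$
The first three are odd functions on $\mathbf Z_5$, and $a$ is even. In coordinates,
$$(u_1,u_2)=(y_6-y_4,\ y_2-y_8),\qquad (v_1,v_2)=(-y_4-y_6,\ -y_2-y_8),$$
$$(w_1,w_2)=(y_1-y_9,\ y_7-y_3),\qquad (a_0,a_1,a_2)=(2y_5,\ y_1+y_9,\ -y_3-y_7).$$
The group $K_2$ acts on $u,v,w,a$ by signs. Up to scalar factors, $\alpha$ exchanges $u,v$ and $\varphi$ exchanges $v,w$, while both preserve $a$. The binary cubic
$$(u_1X+u_2Y)(v_1X+v_2Y)(w_1X+w_2Y)=c_0X^3+c_1X^2Y+c_2XY^2+c_3Y^3$$
therefore defines a $G$-invariant map $\Phi:Z\dashrightarrow\mathbf P^3$.

**Theorem 6.1.** *$\Phi$ induces a birational map from $\mathcal A^H_{20}$ to $\mathbf P^3$.*

*Proof.* On the indices $0,16,12,1,17$, the skew matrix $2M^-(y,y)$ has lower triangle
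$$\begin{pmatrix}0\\ 2u_1v_1&0\\ 2u_2v_2&-u_1v_2-u_2v_1&0\\ 2a_1w_1&a_0w_2&-a_2w_1-a_1w_2&0\\ 2a_2w_2&a_2w_1-a_1w_2&-a_0w_1&u_1v_2-u_2v_1&0\end{pmatrix}.$$
Deleting the fifth, fourth or third index and taking the Pfaffian gives
$$c_3a_0+c_1a_1+c_0a_2=0,\qquad c_0a_0-c_3a_1+c_2a_2=0,\tag{6.1}$$
$$u_1v_1(u_1v_2-u_2v_1)=a_1a_2w_1^2-a_1^2w_1w_2-a_0a_2w_2^2.\tag{6.2}$$
On the arc, the minor $c_2c_3-c_0^2$ is $\sim-t^2$, and the left side of (6.2) is $\sim2t^{18}$. So at a general point of $Z$, the cubic determines $a$ up to a scalar by (6.1), and both sides of (6.2) are nonzero.

Normalize the points of a general fibre to have the same $a$. The factors of the cubic can be ordered in six ways. Two points with the same ordering differ by multiplying $u,v,w$ by scalars $\lambda_1,\lambda_2,\lambda_3$. Equation (6.2) and its $G$-translates give
$$\lambda_1^2\lambda_2^2=\lambda_3^2,\qquad\lambda_1^2\lambda_3^2=\lambda_2^2,\qquad\lambda_2^2\lambda_3^2=\lambda_1^2.$$
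Hence $\lambda_1^4=\lambda_2^4=1$ and $\lambda_3=\pm\lambda_1\lambda_2$. The fibre has at most $6\cdot32=4|S|$ points, and Corollary 1.4 applies. ∎

This proves Theorem 0.1, apart from the second sentence of a).

## §7. Full level structure in type (1,12).

Let $Z$ be the quartic (2.1), and put $h=s^4+sw^3$. By Proposition 1.3, $X=Z/K_2$ is birational to $\mathcal A^{lev}_{12}$.

**Proposition 7.1.** *$X$ is unirational.*

*Proof.* This also follows from [BM1]. The invariants $a=u_1u_2/u_3$, $b=u_2u_3/u_1$, $c=u_3u_1/u_2$ identify $X$ birationally with $a^2b^2+b^2c^2+c^2a^2+h=0$. Set $c=1$ and pass to the rational curve $k^2=a^2+1$. The equation becomes
$$(kb+\mathrm ia)(kb-\mathrm ia)=-s(s+w)(s^2-sw+w^2).$$
Substituting $kb+\mathrm ia=\lambda s(s+w)$ turns it into
$$\lambda^2s(s+w)+s^2-sw+w^2=2\mathrm ia\lambda.$$
This is a conic in $s,w$ over a rational surface. Over the rational double cover $\nu^2=2\mathrm ia\lambda$ it has the point $(s,w)=(0,\nu)$. ∎

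Let $\Lambda=\mu_4^3$ act on the $u_j$ by scaling, and let $\mathfrak S_3$ permute them. Let $\rho$ multiply $w$ by a primitive cube root of unity. All of these act on $X$, and $\epsilon=(-1,-1,-1)\in\Lambda$. We write characters of $\Lambda$ as triples modulo $4$, and call a character *odd* if its value on $\epsilon$ is $-1$.

The singular locus of $X$ consists of isolated points of type $\frac12(1,1,1)$ and three elliptic curves $\Sigma_j=\{v^2+h=0\}$, where $v=u_j^2$. These are curves of $A_1$ points, except at the four points $u_1=u_2=u_3=0$ where they meet. There $X$ is locally $\mathbf C^3/K_2$, and the reduced singular locus has ideal $(u_1u_2u_3,\ u_1^2u_2^2,\ u_2^2u_3^2,\ u_3^2u_1^2)$. The blow-up of this ideal is covered by affine spaces, with coordinates $(a,b,c)$ or a permutation of $\big(u_1^2,u_2^2,u_3/(u_1u_2)\big)$.

Blowing up the reduced singular locus therefore gives an equivariant resolution $f:\widetilde X\to X$. Its exceptional divisors are planes and one birationally ruled surface over each $\Sigma_j$. We identify $V=H^3(\widetilde X,\mathbf Q)$ with $H_3(\widetilde X,\mathbf Q)$.

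**Lemma 7.2.** *$V$ has Hodge types $(2,1)$ and $(1,2)$ only, and $\rho$ has no nonzero invariants in it. The odd characters in $V^{2,1}$ are the elements of*
$$\Xi=\{(1,1,1),(3,1,1),(1,3,1),(1,1,3)\},$$
*each with multiplicity two.*

*Proof.* Since $X$ is a rational homology manifold, $V=H^3(Z,\mathbf Q)^{K_2}\oplus\ker f_*$. The kernel is spanned by the images of the third homology of the resolved exceptional divisors [De, §8.2]. It is thus a quotient of $\bigoplus H_1(\Sigma_j,\mathbf Q)$. On each $\Sigma_j$ the element $\epsilon$ acts trivially, and the quotient by $\rho$ is rational. So $\ker f_*$ has no odd characters and no $\rho$-invariants.

By Griffiths' residue theorem [Gr], $H^{3,0}(Z)=0$, and $H^{2,1}(Z)$ is the cubic part of the Jacobian ring of (2.1), twisted by the determinant. Its $K_2$-invariants have the basis
$$s^3,\ s^2w;\qquad su_j^2,\ wu_j^2\quad(j=1,2,3);\qquad u_1u_2u_3.$$
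A monomial with exponents $m_j$ in the $u_j$ has character $(m_1+1,m_2+1,m_3+1)$. Its exponent in $w$ is $0$ or $1$, so after the twist it is not fixed by $\rho$. ∎

Let $\chi=(1,1,1)$, and let $W\subset V$ be the image of the projector
$$p=\tfrac1{64}\sum_{\lambda\in\Lambda}(\chi+\bar\chi)(\lambda)\,\lambda.$$
By Lemma 7.2, $W$ is one-dimensional over $\mathbf Q(\mathrm i,e^{2\pi \mathrm i/3})$. So it is irreducible under $\Lambda\times\langle\rho\rangle$, and it occurs only once in $V$.

**Lemma 7.3.** *$2p$ does not preserve the integral lattice of $V$.*

*Proof.* The affine part $s=1$ of $Z$ is $1+w^3+u_1^4+u_2^4+u_3^4=0$. For $j\le3$, let $g_j$ multiply $u_j$ by $\mathrm i$, and put $g_4=\rho$. By Pham's theorem ([Ph]; compare [Lo, §2]), this affine variety carries an integral 3-cycle $\delta$ with
$$\sum_{g\in\Lambda\times\langle\rho\rangle}(\delta\cdot g\delta)\,g=\pm\Big(\prod_{j=1}^4(1-g_j)-\prod_{j=1}^4(1-g_j^{-1})\Big).$$
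The coefficient of $\rho$ on the right is $\mp\prod_{j\le3}(1-g_j)$. Hence on $Z$
$$\delta\cdot p\rho\delta=\mp\tfrac1{64}\big((1-\mathrm i)^3+(1+\mathrm i)^3\big)=\pm\tfrac1{16}.$$

Resolve the map $Z\dashrightarrow\widetilde X$ by a smooth $Z'$. The map $Z'\to Z$ has degree one, so it is onto on integral homology. We thus obtain $\gamma\in H_3(\widetilde X,\mathbf Z)$ with the same image in $X$ as $\delta$. Since $p$ kills $\ker f_*$, the number $\gamma\cdot p\rho\gamma$ can be computed on $X$. As $K_2$ acts trivially on the image of $p$, it equals $|K_2|\,(\delta\cdot p\rho\delta)=\pm\frac14$. So $2p\rho\gamma$ is not integral. ∎

**Theorem 7.4.** *$\mathcal A^{lev}_{12}$ is not rational.*

*Proof.* Suppose it is. By [CG, §3], the intermediate Jacobian of $\widetilde X$, with its principal polarization, is a product of Jacobians of curves. The factors are unique, so automorphisms of $\widetilde X$ permute them. Having no invariants, $\rho$ preserves every factor.

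Group the factors into $\Lambda$-orbits. Then $W$ lies in the summand $V_B\subset V$ belonging to the product $B$ of a single orbit. This summand is $\mathfrak S_3$-stable, because $W$ is.

The projector $p_B$ onto $V_B$ is integral. If $\chi,\bar\chi$ were the only odd characters in $V_B$, then $2p=(1-\epsilon)p_B$ would be integral, contrary to Lemma 7.3. So another odd character occurs. By complex conjugation and the action of $\mathfrak S_3$, the set of odd characters in $V_B^{2,1}$ is all of $\Xi$.

If $B$ had more than one factor, $V_B^{2,1}$ would be induced from a proper subgroup of $\Lambda$. It would then be invariant under twisting by a character of order two. But $\Xi$ is not stable under translation by any nonzero element of $\{0,2\}^3$. Hence $B=J(C)$ for a single curve $C$.

By Torelli's theorem, every automorphism of the polarized variety $J(C)$ comes from $C$ up to sign. Being a square, $\rho$ comes from $C$, and $C/\langle\rho\rangle\cong\mathbf P^1$ by Lemma 7.2. Let $\Lambda'$ be the group of automorphisms of $C$ that act on $B$ as $\pm\lambda$ for some $\lambda\in\Lambda$. It is an abelian 2-group commuting with $\rho$. So it embeds in $PGL_2(\mathbf C)$, and can be generated by two elements.

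On the other hand, divide the eigenvalues of $\pm\lambda$ on the last three eigenspaces listed in $\Xi$ by its eigenvalue on the first. The result is $(\lambda_1^2,\lambda_2^2,\lambda_3^2)$. This defines a surjection $\Lambda'\to\{\pm1\}^3$, which is a contradiction. ∎

## References

[ADHPR] Aure, A., Decker, W., Hulek, K., Popescu, S., Ranestad, K., "Syzygies of abelian and bielliptic surfaces in $\mathbf P^4$," *Internat. J. Math.* **8** (1997), 849–919.

[BHM] Barth, W., Hulek, K., Moore, R., "Shioda's modular surface $S(5)$ and the Horrocks–Mumford bundle," in *Vector bundles on algebraic varieties* (Bombay, 1984), Oxford University Press, 1987.

[Be1] Beauville, A., "Variétés de Prym et jacobiennes intermédiaires," *Ann. Sci. École Norm. Sup.* **10** (1977), 309–391.

[Be2] Beauville, A., "Non-rationality of the $\mathfrak S_6$-symmetric quartic threefolds," arXiv:1212.5345.

[BM1] Bolognesi, M., Massarenti, A., "Moduli of abelian surfaces, symmetric theta structures and theta characteristics," arXiv:1409.5033.

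[BM2] Bolognesi, M., Massarenti, A., "Varieties of sums of powers and moduli spaces of (1,7)-polarized abelian surfaces," arXiv:1704.06964.

[CG] Clemens, C. H., Griffiths, P., "The intermediate Jacobian of the cubic threefold," *Ann. of Math.* **95** (1972), 281–356.

[De] Deligne, P., "Théorie de Hodge III," *Publ. Math. IHÉS* **44** (1974), 5–77.

[Gr] Griffiths, P., "On the periods of certain rational integrals I, II," *Ann. of Math.* **90** (1969), 460–541.

[GP1] Gross, M., Popescu, S., "Equations of $(1,d)$-polarized abelian surfaces," *Math. Ann.* **310** (1998), 333–377.

[GP2] Gross, M., Popescu, S., "Calabi-Yau three-folds and moduli of abelian surfaces II," *Trans. Amer. Math. Soc.* **363** (2011), 3573–3599. Statements and numbering are quoted from arXiv:0904.3354.

[LB] Lange, H., Birkenhake, Ch., *Complex abelian varieties*, Springer, 1992.

[Lo] Looijenga, E., "Fermat varieties and the periods of some hypersurfaces," arXiv:1005.1733.

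[Ph] Pham, F., "Formules de Picard–Lefschetz généralisées et ramification des intégrales," *Bull. Soc. Math. France* **93** (1965), 333–367.

[Pr] Prokhorov, Yu., "The rationality problem for conic bundles," arXiv:1712.05564.
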